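\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{^\intercal}
\newcommand{\Let}{\coloneqq}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\RP}{RP}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\SP}{SP}

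\title[Performance Bounds for Mixed-Integer Scenario Programs]{Performance Bounds for Mixed-Integer Scenario Programs with a Nearly Linear Number of Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study chance-constrained programs with $n$ continuous variables, $\ell$ integer variables and arbitrary convex constraints, where the uncertainty is known only through samples. Existing sample bounds for this class are exponential in $\ell$ or depend on the range of the integer variables. We show that, up to a logarithmic factor, $(n+\ell)(\eps+\delta)/\delta^2$ samples are necessary and sufficient to find a decision that costs no more than the optimum at violation level $\eps$ and has violation probability at most $\eps+\delta$. The bound depends neither on the range of the variables nor on the uncertainty space. The same number of samples makes the optimal value of the scenario program a valid performance bound. The decision comes from a new rule, and an example shows that the usual scenario optimizer cannot replace it.
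\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A chance-constrained program asks for the cheapest decision that satisfies an uncertain constraint with probability at least $1-\eps$. A robust program imposes the constraint for every value of the uncertainty. The scenario approach approximates both by imposing it only on $N$ random samples. For convex programs with $n$ continuous variables, $N=O\big((n+\ln\frac1\beta)/\eps\big)$ samples make the scenario optimizer feasible for the chance constraint with confidence $1-\beta$, whatever the distribution \cite{CC05,CG08}. Discarding some of the samples gives guarantees on the cost as well \cite{Cal10,CG11}. In many applications, however, some decisions are integers, such as numbers of units or quantized control inputs. The basic question is then how much additional data they require.

Two answers are available for general convex constraints and $\ell$ integer variables. Calafiore, Lyons and Fagiano \cite{CLF12} and De Loera, La Haye, Oliveros and Rold\'an-Pensado \cite{DLOR18} replace $n$ by the mixed-integer Helly number $2^\ell(n+1)$ of \cite{Doi73,AW12}. Mohajerin Esfahani, Sutter and Lygeros \cite{MSL15}, who also initiated a systematic study of the objective performance of scenario programs, take a union bound over the integer assignments. This replaces $n$ by $n+\ell\ln R$ when each integer variable has $R$ possible values; see also \cite{LA08,GZM16}. The first answer is exponential in $\ell$, and the second is unbounded as the range $R$ grows. Bounds from statistical learning theory \cite{ATC09} need constraints of bounded algebraic complexity, and the certificates of \cite{GC25} are evaluated after the samples have been seen. Expected-value objectives with integer variables are treated in \cite{CZMB26}.

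The main contribution of this article is to show that an integer variable costs, up to a logarithmic factor, no more data than a continuous one. We prove that
\begin{equation}\label{eq:rate}
O\bigg(\frac{\eps+\delta}{\delta^2}\Big((n+\ell)\ln\big(2+\tfrac{\eps}{\delta}\big)+\ell\ln(1+\ell)+\ln\tfrac1\beta\Big)\bigg)
\end{equation}
samples suffice to find, with confidence $1-\beta$, a decision whose cost is at most the chance-constrained optimum at level $\eps$ and whose violation probability is at most $\eps+\delta$. The implied constant is universal. Every method needs order $(\eps+\delta)\delta^{-2}(n+\ell+\ln\frac1\beta)$ samples, so \eqref{eq:rate} is optimal up to a logarithmic factor. It is optimal up to a constant when $\delta\ge\eps$ and $\ell\ln(1+\ell)=O(n)$.

Our second contribution concerns the scenario program itself. We show that its optimal \emph{value} lies between the chance-constrained and the robust optimal values once $N$ is of order $(n+\ell\ln(1+\ell)+\ln\frac1\beta)/\eps$. Its \emph{optimizer}, in contrast, can remain infeasible until $N$ is of order $n\ell/\eps$. Thus feasibility and objective performance, the two perspectives distinguished in \cite{MSL15}, require different sample sizes in the presence of integer variables. In particular, \eqref{eq:rate} cannot be obtained from a sharper analysis of the scenario optimizer.

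The proof covers the mixed-integer points of a convex set by canonical affine subspaces, called cells, in each of which the set is wide in all integer directions. Within a cell we select a point near the center of the largest inscribed ellipsoid. A new scenario can defeat this choice in two ways. It may destroy the cell, which a potential function shows to happen about $\ell\ln(n+\ell)$ times. Or it may cut off the point and leave the cell intact, which a leave-one-out argument shows to be possible for only $O(n+\ell)$ scenarios of any given sample. These two costs add, instead of multiplying. Several ingredients have precedents. Branching on the thin directions of an inscribed ellipsoid is due to Lenstra \cite{Len83}. The potential argument is that of the weighted majority algorithm \cite{LW94}, and experts indexed by subsamples appear in \cite{BPS09}. The combination of a forward and a backward martingale over a suffix of the sample is taken from \cite{ACSZ23}. Lemma~\ref{lem:stable} is in the spirit of the cutting-plane methods \cite{TKE88,Vai96}, and Lemma~\ref{lem:transfer} is in the spirit of \cite{Tal95}.

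Section~\ref{sec:problem} defines the programs. Section~\ref{sec:perf} describes the decision rule and proves the performance bounds. Section~\ref{sec:examples} gives two examples, which yield the lower bounds for arbitrary rules and for the scenario optimizer. Section~\ref{sec:conclusion} lists open questions, and Appendix~\ref{app} contains the proofs of the lemmas.

\section*{Notation}

We write $[N]\Let\{1,\dots,N\}$, $m\Let n+\ell\ge1$ and $\M\Let\R^n\times\Z^\ell$. Points of $\R^m$ are written $x=(y,z)$ with $y\in\R^n$ and $z\in\R^\ell$. The Euclidean and Frobenius norms are $|\cdot|$ and $\|\cdot\|_F$. A minimum over the empty set is $+\infty$. For a nonempty compact convex set $C$, we denote by $E(C)$ its John ellipsoid, the ellipsoid of largest volume in $C$ relative to the affine hull $\aff C$. The set $\core(C)$ is $E(C)$ shrunk by the factor $1/2$ about its center. A \emph{$p$-random subset} contains each element independently with probability $p$.

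\section{Problem Statement}\label{sec:problem}

Let $\X\subset\R^m$ be compact and convex, let $c\in\R^m$, and let $\PP$ be a probability measure on a measurable space $\D$. Given $f:\X\times\D\to\R$, put
\[
K(d)\Let\{x\in\X: f(x,d)\le0\},\qquad V(x)\Let\PP[x\notin K(d)].
\]
We call $V(x)$ the violation probability of $x$. The following is our only assumption.

\begin{Ass}\label{ass}
Each set $K(d)$ is closed and convex, and the set-valued map $d\mapsto K(d)$ is measurable in the sense of \cite[Definition~14.1]{RW98}.
\end{Ass}

It holds, for instance, if $f$ is convex and continuous in $x$ and measurable in $d$. We consider the robust and the chance-constrained programs
\[
\RP:\left\{\begin{array}{ll}\min\limits_x & c\tr x\\ \text{s.t.}& f(x,d)\le0\quad\forall d\in\D\\ & x\in\X\cap\M\end{array}\right.
\qquad
\CP_\eps:\left\{\begin{array}{ll}\min\limits_x & c\tr x\\ \text{s.t.}& V(x)\le\eps\\ & x\in\X\cap\M\end{array}\right.
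\]
with optimal values $J^\star_{\RP}$ and $J^\star_\eps$. By Fatou's lemma $V$ is lower semicontinuous, so $J^\star_\eps$ is attained when it is finite. Given independent samples $d_1,\dots,d_N$ from $\PP$ and a real number $k\ge0$, the scenario program with at most $k$ discarded constraints is
\[
\SP_{N,k}:\left\{\begin{array}{ll}\min\limits_x & c\tr x\\ \text{s.t.}& \#\{i\in[N]: f(x,d_i)>0\}\le k\\ & x\in\X\cap\M.\end{array}\right.
\]
Its optimal value is $J^\star_{N,k}$, and $k=0$ gives the ordinary scenario program. For comparison, we recall the known guarantee that is independent of the size of $\X$.

\begin{Thm}[Feasibility via the Helly number, \cite{CLF12,DLOR18}]\label{thm:known}
Let $h\Let2^\ell(n+1)-1$ and $N\ge\frac{2h}{\eps}\ln\frac1\eps+\frac2\eps\ln\frac1\beta+2h$. Then the uniquely selected optimizer of $\SP_{N,0}$, when it exists, is infeasible for $\CP_\eps$ with probability at most $\beta$.
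\end{Thm}

A \emph{decision rule} is a possibly randomized procedure that knows $(\X,c,f)$, receives samples from $\PP$, and returns a point $\hat x\in\X\cap\M$ or reports infeasibility. We ask how many samples a rule needs to ensure $c\tr\hat x\le J^\star_\eps$ and $V(\hat x)\le\eps+\delta$. The case $\eps=0$ is the setting of Theorem~\ref{thm:known}, with $\delta$ as the violation level.

\section{Probabilistic Objective Performance}\label{sec:perf}

Throughout this section we fix $\eps\ge0$ and $\delta>0$ with $\eps+\delta\le1$, and $\beta\in(0,1)$. We set
\[
\Delta\Let\frac{\delta}{16},\qquad p\Let\frac{\Delta}{\eps+\delta}\le\frac1{16},\qquad
\Lambda\Let2m^4,\qquad \omega\Let\frac{\Lambda+1}{p},\qquad\Gamma\Let\ln\frac8\beta,
\]
and
\begin{equation}\label{eq:N}
N(\eps,\delta,\beta)\Let\frac{1}{p\Delta}\Big(200\,m\ln\frac1p+\ell\ln\omega+3\Gamma\Big).
\end{equation}
Since $1/(p\Delta)=256(\eps+\delta)/\delta^2$ and $\ell\ln m\le\ell\ln(1+\ell)+n$, the quantity \eqref{eq:N} is of the order \eqref{eq:rate}.

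\subsection{Cells and cores}

The next definition isolates the subspaces in which integrality is harmless.

\begin{Def}[Cells]\label{def:cells}
A \emph{flat} is the affine hull of a nonempty subset of $\Z^\ell$. For a compact convex set $K\subset\R^m$ and a flat $A$, let $K[A]\Let K\cap(\R^n\times A)$. The flat $A$ is \emph{wide} for $K$ if $K[A]\ne\emptyset$ and
\[
\max_{(y,z)\in K[A]}w\tr z-\min_{(y,z)\in K[A]}w\tr z>\Lambda
\]
for every $w\in\Z^\ell$ such that $w\tr z$ is not constant on $A$. The \emph{cells} of $K$ are its inclusion-maximal wide flats, and $\C(K)$ is the set of cells. The \emph{potential} of $K$ is
\[
\Phi(K)\Let\sum_{A\in\C(K)}\omega^{\dim A}.
\]
\end{Def}

The potential has a range that does not depend on the size of $K$, and it drops whenever a cell is destroyed.

\begin{Lem}[Potential]\label{lem:potential}
Let $K'\subset K\subset\R^m$ be compact convex sets.
\begin{enumerate}[label=(\roman*)]
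\item $\Phi(K)\le\omega^\ell$, and $\Phi(K)\ge1$ if $K\cap\M\neq\emptyset$.
\item $\Phi(K')\le\Phi(K)-(1-p)\sum_{A\in\C(K)\setminus\C(K')}\omega^{\dim A}$.
\end{enumerate}
\end{Lem}

\begin{Lem}[Rounding]\label{lem:round}
If $A$ is wide for $K$, then $\core(K[A])$ contains a point of $\M$.
\end{Lem}

The John ellipsoid of an intersection may depend on order $m^2$ of the intersected sets. Only order $m$ of them, however, can move it substantially.

\begin{Lem}[Stability of the core]\label{lem:stable}
Let $C_0,C_1,\dots,C_s\subset\R^m$ be compact convex sets with a common point, and let $C^{-i}\Let\bigcap_{j\ne i}C_j$. Then $\core(C^{-i})\subset C_i$ for all but at most $100m$ indices $i\in[s]$.
\end{Lem}

\begin{proof}[Proof of Lemmas \ref{lem:potential}--\ref{lem:stable}]
See Appendix~\ref{app}.
\end{proof}

\subsection{The decision rule}\label{subsec:rule}

Let $N\ge N(\eps,\delta,\beta)$ be an integer, and put
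\[
k\Let(\eps+2\Delta)N,\qquad s_0\Let\lceil pN\rceil,\qquad Q\Let\lceil\Gamma/p\rceil.
\]
The rule uses three independent samples of size $N$.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Compute $T\Let J^\star_{N,k}$ from the first sample. If $T=+\infty$, report infeasibility and stop.
\item Let $d_1,\dots,d_N$ be the second sample. For $S\subset[N]$ put
\[
K_S\Let\{x\in\X:c\tr x\le T\}\cap\bigcap_{i\in S}K(d_i).
\]
For $A\in\C(K_S)$, let $x(S,A)$ be the lexicographically smallest point of $\core(K_S[A])\cap\M$, which exists by Lemma~\ref{lem:round}. For $I\subset[N]$, define a probability distribution on the pairs $(S,A)$ with $S\subset I$ and $A\in\C(K_S)$ by
\[
\pi_I(S,A)\Let\frac{p^{|S|}(1-p)^{|I|-|S|}\,\omega^{\dim A}}{Z_I},\qquad
Z_I\Let\sum_{S\subset I}p^{|S|}(1-p)^{|I|-|S|}\Phi(K_S).
\]
We have $Z_I>0$ because $K_\emptyset$ meets $\M$.
\item Generate $Q$ independent candidates. For each, draw $s$ uniformly from $\{s_0+1,\dots,N\}$, draw $(S,A)$ from $\pi_{[s-1]}$, and take $x(S,A)$.
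\item Return the first candidate $\hat x$ that violates the fewest constraints of the third sample.
\end{enumerate}

By construction, $\hat x\in\X\cap\M$ and $c\tr\hat x\le T$. To study its violation probability we separate the two ways in which a scenario $d_i$ can defeat a candidate built without it. For $i\in I\subset[N]$, let
\begin{align*}
b(I,i)&\Let\pi_{I\setminus\{i\}}\big\{(S,A): A\notin\C(K_{S\cup\{i\}})\big\},\\
r(I,i)&\Let\pi_{I\setminus\{i\}}\big\{(S,A): A\in\C(K_{S\cup\{i\}})\text{ and }x(S,A)\notin K(d_i)\big\}.
\end{align*}
Both quantities obey deterministic bounds.

\begin{Prop}\label{prop:det}
For every realization of the samples with $T<\infty$,
\begin{align}
\sum_{s=1}^N b([s],s)&\le\frac{\ell\ln\omega+\ln(1/Z_{[N]})}{p(1-p)},\label{eq:forward}\\
\sum_{i\in I}r(I,i)&\le\frac{100m}{p}\qquad\text{for every }I\subset[N].\label{eq:backward}
\end{align}
\end{Prop}

\begin{proof}
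Let $i\in I$. Split the sum defining $Z_I$ according to whether $i\in S$, and apply Lemma~\ref{lem:potential}(ii) to $K_{S\cup\{i\}}\subset K_S$. This gives
\begin{equation}\label{eq:drop}
Z_I\le Z_{I\setminus\{i\}}\big(1-p(1-p)\,b(I,i)\big).
\end{equation}
Multiplying these inequalities along $I=[s]$, $i=s$, and using $Z_\emptyset\le\omega^\ell$, we obtain \eqref{eq:forward}.

Now let $(S,A)$ be a pair counted in $r(I,i)$, and put $S'\Let S\cup\{i\}$. Then $A\in\C(K_{S'})$, and by \eqref{eq:drop}
\[
\pi_{I\setminus\{i\}}(S,A)=\frac{Z_I}{p\,Z_{I\setminus\{i\}}}\,\pi_I(S',A)\le\frac1p\,\pi_I(S',A).
\]
Moreover, $x(S,A)$ lies in $\core(K_{S'\setminus\{i\}}[A])$ and not in $K(d_i)$. Apply Lemma~\ref{lem:stable} to $C_0=K_\emptyset[A]$ and the sets $K(d_j)$, $j\in S'$, whose intersection $K_{S'}[A]$ is nonempty. It shows that a given pair $(S',A)$ arises in this way from at most $100m$ indices $i$. Summing over $(S',A)$ proves \eqref{eq:backward}.
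\end{proof}

To use \eqref{eq:forward} we need a lower bound on $Z_{[N]}$. At this stage we do not know that any point of cost at most $T$ has a small violation probability. The next lemma transfers feasibility from the first sample to the second without this knowledge.

\begin{Lem}[Transfer of the cost threshold]\label{lem:transfer}
The event that $T<\infty$ and $\ln(1/Z_{[N]})>\frac{pk}{1-2p}+2\Gamma$ has probability at most $2e^{-\Gamma}$.
\end{Lem}

We also use a standard exponential inequality.

\begin{Lem}\label{lem:mart}
Let $(u_s)$ be a finite adapted sequence in $[0,1]$, let $v_s$ be the conditional expectation of $u_s$ given the past, and let $\gamma>0$. Each of the inequalities
\[
\sum_s u_s\le(1+p)\sum_s v_s+\frac\gamma p,\qquad(1-p)\sum_s v_s\le\sum_s u_s+\frac\gamma p
\]
fails with probability at most $e^{-\gamma}$.
\end{Lem}

\begin{proof}[Proof of Lemmas \ref{lem:transfer} and \ref{lem:mart}]
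See Appendix~\ref{app}.
\end{proof}

\subsection{Confidence intervals and feasible decisions}

We can now state the main result.

\begin{Thm}[$\CP$ Performance]\label{thm:main}
Let Assumption~\ref{ass} hold, let $N\ge N(\eps,\delta,\beta)$ as in \eqref{eq:N}, and let $k=(\eps+\delta/8)N$.
\begin{enumerate}[label=(\roman*)]
\item With probability at least $1-\beta$, the rule of Subsection~\ref{subsec:rule}, which uses $3N$ samples, either correctly reports that $\CP_\eps$ is infeasible or returns a point $\hat x\in\X\cap\M$ with
\[
c\tr\hat x\le J^\star_\eps\qquad\text{and}\qquad V(\hat x)\le\eps+\delta.
\]
\item The optimal value of $\SP_{N,k}$ satisfies
\[
\PP^N\big[J^\star_{\eps+\delta}\le J^\star_{N,k}\le J^\star_\eps\big]\ge1-\beta.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
We exclude events of total probability at most $8e^{-\Gamma}=\beta$. By \eqref{eq:N},
\begin{equation}\label{eq:budget}
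200\,m\ln\tfrac1p+\ell\ln\omega+3\Gamma\le p\Delta N.
\end{equation}

\emph{The cost.} If $\CP_\eps$ is feasible, fix an optimizer. By Lemma~\ref{lem:mart}, except with probability $e^{-\Gamma}$, it violates at most $(1+p)\eps N+\Gamma/p\le(\eps+2\Delta)N=k$ constraints of the first sample. Hence $T\le J^\star_\eps$. This inequality is trivial if $\CP_\eps$ is infeasible. In particular, a report of infeasibility is then correct. From now on we work on the event $T<\infty$, and we abbreviate $b_s\Let b([s],s)$ and $r_s\Let r([s],s)$.

\emph{Destroyed cells.} By Lemma~\ref{lem:transfer}, \eqref{eq:forward} and \eqref{eq:budget}, except with probability $2e^{-\Gamma}$,
\begin{equation}\label{eq:b}
\sum_{s=1}^Nb_s\le\frac{1}{1-p}\Big(\Delta N+\frac{k}{1-2p}\Big)\le\frac{(\eps+3\Delta)N}{1-3p}.
\end{equation}

\emph{Intact cells.} Fix $T$ and the second sample, and reorder that sample by a uniformly random permutation $\sigma$. Step~2 does not depend on the labels of the scenarios, so $r_s$ becomes $r(\sigma([s]),\sigma(s))$. Reveal $\sigma(N),\sigma(N-1),\dots$ in this order. Given $\sigma(s+1),\dots,\sigma(N)$, the terms with index larger than $s$ are determined, so is the set $\sigma([s])$, and $\sigma(s)$ is uniform on this set. By \eqref{eq:backward} and the inequality $e^r\le1+2r$ on $[0,1]$, the conditional expectation of $\exp r(\sigma([s]),\sigma(s))$ is at most $1+200m/(ps)$. Reordering does not change the law of the sample. Therefore
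\[
\EE\Big[\exp\sum_{s>s_0}r_s\,\Big|\,T\Big]\le\exp\Big(\frac{200m}{p}\sum_{s=s_0+1}^N\frac1s\Big)\le\exp\Big(\frac{200m}{p}\ln\frac1p\Big).
\]
By Markov's inequality and \eqref{eq:budget}, except with probability $e^{-\Gamma}$,
\begin{equation}\label{eq:r}
\sum_{s>s_0}r_s\le\frac{200m}{p}\ln\frac1p+\Gamma\le\Delta N.
\end{equation}

\emph{The candidates.} Let
\[
u_s\Let\pi_{[s-1]}\{(S,A):x(S,A)\notin K(d_s)\},\qquad v_s\Let\sum_{(S,A)}\pi_{[s-1]}(S,A)\,V(x(S,A)).
\]
Then $u_s\le b_s+r_s$, and $v_s$ is the conditional expectation of $u_s$ given $T,d_1,\dots,d_{s-1}$. By Lemma~\ref{lem:mart}, \eqref{eq:b} and \eqref{eq:r}, except with a further probability $e^{-\Gamma}$,
\[
\sum_{s>s_0}v_s\le\frac{1}{1-p}\Big(\sum_{s>s_0}u_s+\Delta N\Big)\le\frac{(\eps+5\Delta)N}{1-4p}.
\]
Since $pN\ge1$, we have $N-s_0\ge(1-2p)N$. Given the first two samples, the expected violation probability of a candidate is thus at most $(\eps+5\Delta)/(1-6p)$. By Markov's inequality, each candidate satisfies
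\begin{equation}\label{eq:good}
V(x)\le\frac{\eps+5\Delta}{1-7p}
\end{equation}
with probability at least $p$. Except with probability $(1-p)^Q\le e^{-\Gamma}$, some candidate $x^\circ$ satisfies \eqref{eq:good}.

\emph{The selection.} Let $\widehat V(x)$ be the fraction of the third sample violated by $x$. Apply Lemma~\ref{lem:mart} to each candidate with $\gamma\Let\Gamma+\ln Q$. Here $\gamma\le2\Gamma+\ln(1/p)\le p\Delta N$, because $Q\le2\Gamma/p$. Except with probability $2e^{-\Gamma}$, all candidates satisfy
\[
(1-p)V(x)-\Delta\le\widehat V(x)\le(1+p)V(x)+\Delta.
\]
As $\widehat V(\hat x)\le\widehat V(x^\circ)$, we conclude that
\[
V(\hat x)\le\frac{(1+p)V(x^\circ)+2\Delta}{1-p}\le\frac{\eps+7\Delta}{1-9p}=\eps+\delta.
\]
The last equality follows from $p(\eps+\delta)=\Delta$ and $\delta=16\Delta$. Together with $c\tr\hat x\le T\le J^\star_\eps$, this proves (i).

Outside the excluded events, either $T=+\infty$ or $J^\star_{\eps+\delta}\le c\tr\hat x\le T$. In both cases $J^\star_{\eps+\delta}\le T\le J^\star_\eps$. This event depends only on the first sample, and (ii) follows.
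\end{proof}

For the ordinary scenario program we obtain the following bound.

\begin{Cor}[$\SP$ Confidence Interval]\label{cor:value}
Let $\eps\in(0,1]$ and $N\ge N(0,\eps,\beta)$, a quantity of order $\big(n+\ell\ln(1+\ell)+\ln\frac1\beta\big)/\eps$. Then
\[
\PP^N\big[J^\star_\eps\le J^\star_{N,0}\le J^\star_{\RP}\big]\ge1-\beta.
\]
\end{Cor}

\begin{proof}
We always have $J^\star_{N,k}\le J^\star_{N,0}\le J^\star_{\RP}$. Apply Theorem~\ref{thm:main}(ii) with $(0,\eps)$ in place of $(\eps,\delta)$.
\end{proof}

\begin{Rem}\label{rem:uses}
We add three comments on these results.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Robust programs.} Suppose that $V(x)\le\eps$ implies $\sup_d f(x,d)\le h(\eps)$ on $\X$. By \cite[Lemma~3.2]{MSL15}, this holds when $h$ is a uniform level-set bound in the sense of that article. Corollary~\ref{cor:value} then places $J^\star_{N,0}$ between $J^\star_{\RP}$ and the value of the robust program with its constraint relaxed to $f(x,d)\le h(\eps)$.
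\item \textbf{A Helly-type statement.} Consider a finite family of compact convex sets in $\R^m$ such that each point of $\M$ is missed by more than a fraction $\eps$ of them. Then some $O\big((n+\ell\ln(1+\ell))/\eps\big)$ members have no common point in $\M$. This is Corollary~\ref{cor:value} for the uniform distribution on the family, with $J^\star_\eps=+\infty$ and $\beta=1/2$. Without the fraction $\eps$, as many as $2^\ell(n+1)$ members can be needed \cite{AW12}.
\item \textbf{Computation.} Corollary~\ref{cor:value} requires the solution of one ordinary scenario program. The rule of Subsection~\ref{subsec:rule} sums over exponentially many subsamples, and we make no claim that it is efficient. It determines how much data is needed.
\end{enumerate}
\end{Rem}

\subsection{Measurability of the rule}

Under Assumption~\ref{ass}, $d\mapsto K(d)$ is a measurable map into the Polish space of compact convex subsets of $\X$ with the Hausdorff topology, the empty set being an isolated point. Intersection, the minimum of a linear function, and the lexicographic minimum over the points in $\M$ are Borel operations on compact sets. So is $C\mapsto E(C)$, since its graph is Borel. There are only countably many flats and vectors $w$, so the events $\{A\in\C(K_S)\}$ are measurable. Hence so are all the quantities used above.

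\section{Two Examples}\label{sec:examples}

\subsection{Example 1: A lower bound for every rule}

The classical lower-bound construction from binary classification shows that only the logarithmic factors in \eqref{eq:rate} can be improved. Let $\X\Let[0,1]^m$ and $c\Let0$. The scenarios are the constraints $x_j=0$ and $x_j=1$ for $j\in[m]$, together with a vacuous constraint.

\begin{Prop}\label{prop:lower}
Let $\eps+\delta\le1/16$ and $\beta<1/8$. Suppose that a rule using $N$ samples returns a point with $V(\hat x)\le\eps+\delta$ with probability at least $1-\beta$, for every $\PP$ under which $\CP_\eps$ is feasible. Then
\[
N\ge\frac{\eps+\delta}{512\,\delta^2}\max\Big\{n+\ell,\ \ln\frac1{4\beta}\Big\}.
\]
\end{Prop}

\begin{proof}
For $\sigma\in\{0,1\}^m$, let $\PP_\sigma$ give mass $(\eps+8\delta)/m$ to each constraint $x_j=\sigma_j$, mass $\eps/m$ to each constraint $x_j=1-\sigma_j$, and the rest to the vacuous constraint. Then $V(\sigma)=\eps$ and
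\[
V(x)\ge\eps+\frac{8\delta}{m}\,\#\{j:x_j\ne\sigma_j\}.
\]
A successful output therefore differs from $\sigma$ in at most $m/8$ coordinates. If $\sigma$ and $\sigma'$ differ in $h$ coordinates, the Hellinger affinity of $\PP_\sigma$ and $\PP_{\sigma'}$ is $\varrho=1-\kappa h/m$, where
\[
\kappa\Let\big(\sqrt{\eps+8\delta}-\sqrt\eps\big)^2\le\min\Big\{\frac12,\ \frac{64\delta^2}{\eps+\delta}\Big\}.
\]
By Le Cam's inequality \cite[Chapter~2]{Tsy09}, the two error probabilities of any test between them based on $N$ samples sum to at least $1-\sqrt{1-\varrho^{2N}}\ge\varrho^{2N}/2$.

If $N\le m/(8\kappa)$, this sum is at least $1/2$ for $h=1$. Averaged over $\sigma$, the expected number of wrong coordinates is then at least $m/4$. But it is at most $m/8+\beta m<m/4$, so $N>m/(8\kappa)$. For $h=m$, no output is successful under both distributions. Hence $2\beta\ge(1-\kappa)^{2N}/2\ge e^{-4\kappa N}/2$, which gives the second bound.
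\end{proof}

\subsection{Example 2: Feasibility of the scenario optimizer}

This example explains why Theorem~\ref{thm:main}(i) needs a rule other than the scenario optimizer. The integer variables allow the same $n$ continuous variables to be used repeatedly, at successively finer scales.

Let $n\ge1$, $\ell=2L\ge2$, $\eps\in(0,1/4]$ and $\theta\Let2^{-n-2}$. Denote the integer variables by $\xi_j=(u_j,v_j)$, $j\in[L]$. For $a\in\{0,\dots,2^n-1\}$, write $a=\sum_{i=1}^n2^{i-1}B_i(a)$ with $B_i(a)\in\{0,1\}$. The points $(a,a^2)$ are the vertices of a convex polygon. Hence there are a convex function $\phi_i$ and a concave function $\psi_i$ on $\R^2$ that both equal $B_i(a)$ at $(a,a^2)$ for every $a$. Define $\X$ by $y\in[0,1]^n$, $0\le u_j\le2^n-1$, $u_j^2\le v_j\le4^n$, and
\begin{align}
y_i-\sum_{t<j}\theta^t\phi_i(\xi_t)&\ge0&&(j\in[L],\ i\in[n]),\label{eq:ex1}\\
\sum_{i=1}^n2^{i-1}\Big(y_i-\sum_{t<j}\theta^t\psi_i(\xi_t)\Big)&\le\theta^j\big(u_j+\tfrac12\big)&&(j\in[L]).\label{eq:ex2}
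\end{align}
Scenario $(j,i)$ has probability $4\eps/(nL)$ and raises the right-hand side of the corresponding inequality \eqref{eq:ex1} to $\theta^j$. The remaining mass is on a vacuous constraint. The cost is $\sum_j(4^n+1)^{-j}v_j$, so that $(v_1,\dots,v_L)$ is minimized lexicographically.

Given a sample, define $a_j$ by setting $B_i(a_j)=1$ exactly when $(j,i)$ was drawn. The point with $\xi_j=(a_j,a_j^2)$ and $y_i=\sum_j\theta^jB_i(a_j)$ is feasible for $\SP_{N,0}$. Indeed, the left-hand side of \eqref{eq:ex2} equals $\sum_{t\ge j}\theta^ta_t\le\theta^j(a_j+\frac12)$. Taking all bits equal to one shows in the same way that $\RP$ is feasible.

Consider any optimizer of $\SP_{N,0}$, and suppose that $\xi_t=(a_t,a_t^2)$ for all $t<j$. The $i$-th bracket in \eqref{eq:ex2} is then at least $\theta^jB_i(a_j)$, so the integer $u_j$ is at least $a_j$. Optimality gives $v_j\le a_j^2$, whence $\xi_j=(a_j,a_j^2)$. By induction this holds for all $j$. If the optimizer also satisfied a scenario $(j,i)$ that was not drawn, then \eqref{eq:ex2} would give $u_j\ge a_j+\frac12$, which is false. So every optimizer violates every scenario that was not drawn.

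If $N\le nL/(16\eps)$, the expected number of non-vacuous draws is at most $nL/4$. With probability at least $1/2$ there are at most $nL/2$ of them. Therefore
\[
N\le\frac{n\ell}{32\,\eps}\quad\Longrightarrow\quad\PP^N\big[\text{every optimizer $x$ of $\SP_{N,0}$ has }V(x)\ge2\eps\big]\ge\frac12.
\]
For $n=\ell$ and fixed $\beta<1/2$, the scenario optimizer thus needs order $\ell^2/\eps$ samples. By Theorem~\ref{thm:main} and Corollary~\ref{cor:value}, order $\ell\ln(1+\ell)/\eps$ samples suffice both for the scenario value and for the new rule.

\section{Conclusion and Future Direction}\label{sec:conclusion}

We have determined the sample complexity of mixed-integer convex chance-constrained programs up to a logarithmic factor. It is nearly linear in the total number of variables and independent of their range. The optimal value of the scenario program attains this rate, whereas its optimizer does not.

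Two questions remain. The first is whether the factors $\ln(1+\ell)$ and $\ln(2+\eps/\delta)$ in \eqref{eq:rate} can be removed. The former enters through the polynomial width $\Lambda$ in Definition~\ref{def:cells}. The second is whether a decision with the guarantee of Theorem~\ref{thm:main}(i) for $\eps=0$ can be computed by polynomially many calls to a mixed-integer convex solver.

\appendix
\section{Technical Proofs}\label{app}

We use two classical results.

\emph{John's theorem} \cite[Lecture~3]{Bal97}. Let $C\subset\R^r$ be a convex body whose John ellipsoid is the unit ball. Then there are finitely many unit vectors $e_j$ on the boundary of $C$ and weights $\alpha_j>0$ such that
\begin{equation}\label{eq:john}
\sum_j\alpha_je_j=0,\qquad\sum_j\alpha_je_je_j\tr=\mathrm{Id},\qquad\sum_j\alpha_j=r.
\end{equation}
Moreover, $C$ is contained in the ball of radius $r$ about the origin.

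\emph{The flatness theorem} \cite[Section~VII.8]{Bar02}, in a weak form. If a nonempty compact convex set $C\subset\R^r$, $r\ge1$, contains no integer point, then $\max_Cw\tr z-\min_Cw\tr z\le r^3$ for some nonzero $w\in\Z^r$. Sets with empty interior are covered by thickening them slightly.

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
For a flat $A$, let $\Phi_A(K)$ be the sum of $\omega^{\dim A'}$ over the flats $A'$ that are maximal among the wide flats for $K$ contained in $A$. If $A$ is wide, then $\Phi_A(K)=\omega^{\dim A}$. We show by induction on $\dim A$ that
\begin{equation}\label{eq:split}
\Phi_A(K)\le p\,\omega^{\dim A}\qquad\text{if $A$ is not wide for $K$.}
\end{equation}
This is clear if $K[A]=\emptyset$, which settles the case $\dim A=0$. Otherwise there is $w\in\Z^\ell$ such that $w\tr z$ is not constant on $A$ and ranges over an interval of length at most $\Lambda$ on $K[A]$. Let $A'\subset A$ be wide. Since $K[A']\subset K[A]$, the function $w\tr z$ must be constant on $A'$. Its value $a$ is an integer, because $A'$ contains an integer point. It lies in the above interval, because $K[A']\ne\emptyset$. Hence $A'$ is contained in one of at most $\Lambda+1$ flats
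\[
A_a\Let\aff\{z\in A\cap\Z^\ell:w\tr z=a\},
\]
each of dimension less than $\dim A$. If $A'$ is maximal in $A$, it is maximal in $A_a$. By induction,
\[
\Phi_A(K)\le\sum_a\Phi_{A_a}(K)\le(\Lambda+1)\,\omega^{\dim A-1}=p\,\omega^{\dim A}.
\]
This proves \eqref{eq:split}. Taking $A=\R^\ell$ gives $\Phi(K)\le\omega^\ell$. If $(y,z)\in K\cap\M$, then $\{z\}$ is wide and lies in some cell, so $\Phi(K)\ge1$. This proves (i).

A flat that is wide for $K'$ is wide for $K$. Every cell of $K'$ therefore lies in a cell of $K$, and
\[
\Phi(K')\le\sum_{A\in\C(K)}\Phi_A(K').
\]
For the same reason, a cell of $K$ that is wide for $K'$ is a cell of $K'$. Thus \eqref{eq:split}, with $K'$ in place of $K$, applies to each $A\in\C(K)\setminus\C(K')$. The other terms equal $\omega^{\dim A}$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $P\subset A$ be the projection of $\core(K[A])$ onto the $z$-coordinates, and suppose that $P$ contains no integer point. Then $\dim A\ge1$. Fix $z_0\in A\cap\Z^\ell$. The lattice $(A-z_0)\cap\Z^\ell$ spans $A-z_0$ and is a direct summand of $\Z^\ell$. So every integer-valued linear function on it is the restriction of $z\mapsto w\tr z$ for some $w\in\Z^\ell$. The flatness theorem, applied to this lattice, gives $w\in\Z^\ell$ such that $w\tr z$ is not constant on $A$ and varies by at most $\ell^3$ on $P$. By John's theorem, $K[A]$ is contained in its core dilated by the factor $2m$ about the center. Hence $w\tr z$ varies by at most $2m\ell^3\le\Lambda$ on $K[A]$, contradicting the wideness of $A$.
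\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $C\Let\bigcap_{j=0}^sC_j$.

\emph{At most $2m$ indices $i\in[s]$ satisfy $\aff C^{-i}\ne\aff C$.} Translate so that $0\in C$. For each such $i$, choose $x_i\in C^{-i}\setminus\aff C$. Choose a linear function $\varphi$ that vanishes on $C$ and at none of the $x_i$. Suppose there are more than $2m$ such indices. After changing the sign of $\varphi$ if necessary, $m+1$ of them satisfy $\varphi(x_i)>0$. The corresponding vectors are linearly dependent, so
\[
x\Let\sum_{i\in I}\mu_ix_i=\sum_{i\in I'}\mu_ix_i
\]
for disjoint sets $I,I'$ of these indices, not both empty, and coefficients $\mu_i>0$. Then $\varphi(x)>0$. Scale the coefficients so that their sum is at most one. By convexity, the first representation gives $x\in C_j$ for all $j\notin I$, and the second gives $x\in C_j$ for all $j\notin I'$. Hence $x\in C$, a contradiction.

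\emph{The remaining indices.} If $C$ is a point, then $C^{-i}=C$ for these indices and we are done. Otherwise identify $\aff C$ with $\R^r$, $r\le m$, so that $E(C)$ is the unit ball, and replace each $C_j$ by its intersection with $\aff C$. Take $e_j$ and $\alpha_j$ as in \eqref{eq:john}. Each $e_j$ lies on the boundary of one of the sets $C_0,\dots,C_s$; assign it to one such set. That set contains the unit ball, so it lies in the half-space $\{x:e_j\tr x\le1\}$. Let $\lambda_i$ be the total weight assigned to $C_i$. At most $96m$ indices have $\lambda_i>1/96$. It remains to prove the assertion for an index $i\in[s]$ with $\aff C^{-i}=\aff C$ and $\lambda\Let\lambda_i\le1/96$.

Write $E(C^{-i})=\{a+(\mathrm{Id}+H)e:|e|\le1\}$, where $\mathrm{Id}+H$ is symmetric and positive definite. Put
\[
\rho\Let|a|+\|H\|_F,\qquad g_j\Let e_j\tr a+e_j\tr He_j.
\]
Then $|g_j|\le\rho$ for all $j$. If $e_j$ is not assigned to $C_i$, then $g_j\le0$, since the point $a+(\mathrm{Id}+H)e_j\in C^{-i}$ lies in the half-space of $e_j$. Consequently the positive terms of $\sum_j\alpha_jg_j$ sum to at most $\lambda\rho$. By \eqref{eq:john}, the whole sum equals $\trace H$.

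Since $C\subset C^{-i}$, we have $\det(\mathrm{Id}+H)\ge1$. Apply the inequality $h-\ln(1+h)\ge h^2/(2(1+|h|))$, valid for $h>-1$, to the eigenvalues of $H$. We obtain
\begin{equation}\label{eq:H}
\frac{\|H\|_F^2}{2(1+\rho)}\le\trace H\le\lambda\rho.
\end{equation}
In particular $\trace H\ge0$, so $\sum_j\alpha_j|g_j|\le2\lambda\rho$ and $\sum_j\alpha_jg_j^2\le2\lambda\rho^2\le\rho^2/4$. By \eqref{eq:john} and the triangle inequality,
\[
|a|=\Big(\sum_j\alpha_j(e_j\tr a)^2\Big)^{1/2}\le\Big(\sum_j\alpha_jg_j^2\Big)^{1/2}+\Big(\sum_j\alpha_j|He_j|^2\Big)^{1/2}\le\frac\rho2+\|H\|_F.
\]
Thus $\rho\le4\|H\|_F$, and \eqref{eq:H} gives $\rho^2\le32\lambda\rho(1+\rho)\le\rho(1+\rho)/3$. Hence $\rho\le1/2$. Every point of $\core(C^{-i})$ therefore has norm at most $|a|+\frac12(1+\|H\|_F)\le1$, and so it lies in $C_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
For $t\in\R$, call a finite family of scenarios \emph{$t$-feasible} if some $x\in\X\cap\M$ with $c\tr x\le t$ satisfies all of them. Put $q\Let p/(1-p)$. Let $F(t)$ be the probability that a $q$-random subset of $N$ independent scenarios is $t$-feasible, the probability being over both the scenarios and the subset. The function $F$ is deterministic and nondecreasing.

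If $T\le t$, some point of cost at most $t$ violates at most $k$ scenarios of the first sample. A $q$-random subset of that sample avoids them with probability at least $\vartheta\Let(1-q)^k$. Hence $\PP^N[T\le t]\le F(t)/\vartheta$. The set $\{t\in\R:F(t)<\vartheta e^{-\Gamma}\}$ is an increasing countable union of half-lines $(-\infty,t]$, each of which contains $T$ with probability at most $e^{-\Gamma}$. Therefore
\begin{equation}\label{eq:FT}
\PP^N\big[T<\infty\text{ and }F(T)<\vartheta e^{-\Gamma}\big]\le e^{-\Gamma}.
\end{equation}

Now condition on $T=t<\infty$, and consider the second sample. For $0\le j\le N$, form a random subfamily by including, independently, each of $d_1,\dots,d_j$ with probability $p$ and each of $d_{j+1},\dots,d_N$ with probability $q$. Let $G_j$ be the conditional probability, given $d_1,\dots,d_j$, that this subfamily is $t$-feasible. The empty family is $t$-feasible, so $G_j>0$. Moreover $G_0=F(t)$, and $G_N\le Z_{[N]}$ by Lemma~\ref{lem:potential}(i).

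Fix $j\ge1$ and $d_1,\dots,d_{j-1}$. The subfamilies defining $G_{j-1}$ and $G_j$ treat all indices other than $j$ alike. Let $g>0$ be the probability of $t$-feasibility when the $j$-th scenario is left out. Let $g(1-\zeta(d))$ be this probability when that scenario is included and equals $d$. Then $\zeta(d)\in[0,1]$. Writing $\bar\zeta$ for the mean of $\zeta$ under $\PP$, we have
\[
G_{j-1}=g(1-q\bar\zeta),\qquad G_j=g(1-p\,\zeta(d_j)).
\]
Since $1/(1-p\zeta)\le1+q\zeta$ for $\zeta\in[0,1]$,
\[
\EE\big[G_{j-1}/G_j\,\big|\,d_1,\dots,d_{j-1}\big]\le(1-q\bar\zeta)(1+q\bar\zeta)\le1.
\]
Thus $1/G_j$ is a supermartingale, and $\EE[1/Z_{[N]}]\le1/F(t)$. By Markov's inequality, $Z_{[N]}\ge F(t)e^{-\Gamma}$ except with conditional probability $e^{-\Gamma}$. Combining this with \eqref{eq:FT}, we get $Z_{[N]}\ge\vartheta e^{-2\Gamma}$ on $\{T<\infty\}$, except with probability $2e^{-\Gamma}$. Finally, $\ln(1/\vartheta)\le kq/(1-q)=pk/(1-2p)$.
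\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mart}]
For $u\in[0,1]$, convexity gives $e^{pu}\le1+p(1+p)u$ and $e^{-pu}\le1-p(1-p)u$. Hence
\[
\exp\Big(p\sum_s\big(u_s-(1+p)v_s\big)\Big)\qquad\text{and}\qquad\exp\Big(p\sum_s\big((1-p)v_s-u_s\big)\Big)
\]
both have expectation at most one. Markov's inequality completes the proof.
\end{proof}

\end{document}
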